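\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\Flbar}{\overline{\F}_l}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
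\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Ordinary lifts by level raising at $l$]
{Ordinary lifts of Hilbert modular forms by level raising at $l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Barnet-Lamb, Gee and Geraghty
on ordinary lifts of mod $l$ Hilbert modular forms. The proof stays
within $\GL_2$ and treats all residual images at once. Its new
ingredient is an application of Fontaine's ramification bound.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Fix an odd prime $l$, a totally real field $F$, and an irreducible
modular representation $\rhobar:G_F\to\GL_2(\Flbar)$. If $\rhobar$ has
an ordinary modular lift, then it is reducible at every place above
$l$. Barnet-Lamb, Gee and Geraghty proved a converse, first in
\cite{BLGG1} under restrictive conditions on the image of $\rhobar$,
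and then in \cite{BLGG2} under little more than the Taylor--Wiles
hypothesis.

This note gives a new proof of their result, in the following form.

\begin{ithm}\label{thm:intro}
Let $l$ be an odd prime, $F$ a totally real field, and
$\rhobar:G_F\to\GL_2(\Flbar)$ a modular representation satisfying
\begin{itemize}
\item[(TW)] $\rhobar|_{G_{F(\zeta_l)}}$ is irreducible, and if $l=5$
and $\rhobar$ has projective image $\PGL_2(\F_5)$, then
$[F(\zeta_5):F]=4$.
\end{itemize}
If $\rhobar|_{G_{F_v}}$ is reducible for every $v|l$, then $\rhobar$
has a modular lift which is ordinary and potentially Barsotti--Tate at
every $v|l$.
\end{ithm}

(This contains Theorem 1 of \cite{BLGG2}, where for $l=5$ the
projective images $\PGL_2(\F_5)$ and $\PSL_2(\F_5)$ are both
excluded.) The key step in \cite{BLGG2} is an appeal to
\cite[Theorem A.4.1]{BLGG3}, which rests on Harris's tensor product
trick and on automorphy lifting for unitary groups of rank four
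\cite{BLGGT,Tho}. To apply it one needs potential diagonalizability,
the classification of adequate subgroups of $\GL_2(\Flbar)$, and a
passage to a CM field and back. One inadequate image remains, and for
it the Langlands--Tunnell theorem is used. We need none of these. We
keep the two-dimensional results of Kisin \cite{Kis09} and Gee
\cite{Gee06,Gee11} with which the earlier proof ends. These results
produce an ordinary lift only when they are given one, but they produce
non-ordinary lifts unconditionally.

Our observation is that a well chosen non-ordinary lift forces the
existence of a form of weight two which is Steinberg at all places
above $l$, and hence ordinary. After a solvable base change, we write
down a non-ordinary component of a local lifting ring whose special
fibre contains a tr\`es ramifi\'ee representation over a power series
ring. This component is modular, so it lies in the support of a patched
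module. Modulo $l$, the forms being patched are built from a bounded
number of copies of the forms of tame level at $l$. If none of those
were Steinberg above $l$, Fontaine's bound for finite flat group
schemes would exclude the tr\`es ramifi\'ee point from the support.
Section \ref{sec:types} recalls the results of Kisin and Gee, Sections
\ref{sec:local} and \ref{sec:raising} carry out this argument, and
Section \ref{sec:descent} returns to $F$.

Several of the ideas come from elsewhere. The descent to $F$ (Corollary
\ref{cor:lifts} and Section \ref{sec:descent}) is that of
\cite[\S6]{BLGG1}, and uses the method of Khare and Wintenberger. The
tr\`es ramifi\'ee obstruction to flatness goes back to Serre
\cite[\S2]{Ser}. Comparing congruent spaces of forms on the special
fibre of a patched ring is the device of Taylor \cite{Tay08} and, at
$l$, of Kisin \cite{KisFM}. Newton and Thorne
\cite[Proposition 8.3]{NT} also use patching to find forms with a
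desired local property at an auxiliary level. The closest recent work
we know is that of Emerton, Gee, Pan and Zhu \cite{EGPZ}. They compare
special fibres of potentially semistable lifting rings with those of
weight two and tame type, in order to construct Galois lifts, whose
modularity they do not address.

The condition at $l=5$ is inherited from the Taylor--Wiles method, and
we make no attempt to remove it; see \cite{KT} for modularity lifting
in the exceptional case.

\subsection{Notation}
The absolute Galois group of a field $K$ is $G_K$, and $\eps$ is the
$l$-adic cyclotomic character. Our coefficient field $E/\Q_l$ is
finite, with ring of integers $\cO$, uniformiser $\varpi$ and residue
field $k$. We enlarge it as needed, so that it contains $\zeta_l$ and
the values of the characters we use, and so that the components of the
local lifting rings we use are geometrically irreducible. Put
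$\lambda=\zeta_l-1\in\cO$. We use class field theory to identify
characters without comment.

A representation of $G_F$ is \emph{modular} if it is the $l$-adic
representation attached to a regular algebraic cuspidal automorphic
representation of $\GL_2(\A_F)$, or the reduction of one. Modularity
and ordinarity are unchanged by Tate twists. We normalise the
representation $\rho_\pi$ attached to a form $\pi$ of parallel weight
two so that $\eps^{-1}\det\rho_\pi$ is the finite order central
character of $\pi$. We use local-global compatibility for $\rho_\pi$ at
all places; for the places above $l$ see \cite[Theorem 4.3]{Kis08}.

Let $K/\Q_l$ be finite. We call a two-dimensional representation of
$G_K$ \emph{Barsotti--Tate} if it is crystalline with the same labelled
Hodge--Tate weights as $\eps\oplus1$. Such a representation comes from
an $l$-divisible group \cite[Th\'eor\`eme 5.3.2]{Bre}. A character is
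\emph{finitely ramified} if it has finite order on inertia. A
potentially Barsotti--Tate representation is \emph{ordinary} if it has
a finitely ramified character as a quotient; this can be tested over
any finite extension of $K$. For a global representation these terms
refer to all places above $l$, unless a place is specified.

\section{Lifts of prescribed type}\label{sec:types}
\subsection{}
From now on $\rhobar:G_F\to\GL_2(k)$ is modular and satisfies (TW). Let
$\eta$ be the Teichm\"uller lift of $\bar\eps^{-1}\det\rhobar$. All
lifting and deformation rings will have fixed determinant $\eta\eps$.

Let $R_v^\square$ be the lifting ring of $\rhobar|_{G_{F_v}}$. For an
inertial type $\tau$, let $R_v^\tau$ be its reduced $\cO$-flat quotient
whose $\Qlbar$-points are the lifts of type $\tau$, required to be
potentially Barsotti--Tate if $v|l$. By a \emph{component at $v$} we
mean an irreducible component of some $\Spec R_v^\tau$. Components are
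stable under changes of basis congruent to the identity. If $v|l$, then
$R_v^\tau[1/l]$ is regular and every component has dimension
$4+[F_v:\Q_l]$ \cite[Theorem 3.3.8]{Kis08}. Moreover, either all or
none of the $\Qlbar$-points of a component are ordinary
\cite[\S3.1]{Gee11}, and we call it ordinary or non-ordinary
accordingly.

Let $\Sigma$ be a finite set of finite places containing those above
$l$ and those where $\rhobar$ ramifies. Given a component $C_v$ at each
$v\in\Sigma$, let $R(F,C)$ be the universal ring for deformations of
$\rhobar$ which are unramified outside $\Sigma$ and lie on $C_v$ for
$v\in\Sigma$.

\begin{thm}[Kisin, Gee]\label{thm:KG}
We have $\dim R(F,C)\ge1$. If $\rhobar$ has a potentially
Barsotti--Tate modular lift which is ordinary at each $v|l$ for which
$C_v$ is ordinary, then $R(F,C)$ is finite over $\cO$ and all its
$\Qlbar$-points are modular.
\end{thm}
\begin{proof}
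The dimension bound and the finiteness are Propositions 3.1.4 and 3.1.5
of \cite{Gee11}. The modularity is \cite[Theorem 3.5.5]{Kis09}, in the
form given in the erratum to \cite{Gee06} (Theorem 4.1 of the arXiv
version).
\end{proof}

Call a finite extension $L/F$ \emph{admissible} if it is totally real,
Galois with solvable group, and linearly disjoint from
$\overline F^{\ker\rhobar}(\zeta_l)$. Then $\rhobar|_{G_L}$ is again
modular and satisfies (TW). We allow $L=F$.

\begin{cor}\label{cor:lifts}
Choose a component $C_v$ at each $v|l$. Suppose that, for some
admissible $L/F$, the representation $\rhobar|_{G_L}$ has a potentially
Barsotti--Tate modular lift which is ordinary above each $v$ for which
$C_v$ is ordinary. Then $\rhobar$ has a modular lift of determinant
$\eta\eps$ which lies on $C_v$ for every $v|l$, and which is unramified
at each $v\nmid l$ where $\rhobar$ is.
\end{cor}
\begin{proof}
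Take $\Sigma$ as small as possible, and choose any component at each
$v\in\Sigma$ prime to $l$. One exists, because $l$ is odd and so a
modular lift of $\rhobar$ can be twisted to a lift of determinant
$\eta\eps$. For a place $w$ of $L$ above $v\in\Sigma$, restriction maps
the irreducible scheme $C_v$ into a component $C'_w$. If $v|l$, then
$C'_w$ is ordinary exactly when $C_v$ is. The resulting map
$R(L,C')\to R(F,C)$ is finite, as $\rhobar|_{G_L}$ is absolutely
irreducible \cite[\S3.25]{Gee22}. By Theorem \ref{thm:KG} over $L$ and
over $F$, the ring $R(F,C)$ is finite over $\cO$ and has positive
dimension, so it has a $\Qlbar$-point. This lift is modular over $L$ by
the same theorem, and hence over $F$ by solvable descent.
\end{proof}

\section{A wildly ramified type}\label{sec:local}
\subsection{}
Let $\Q_{l^2}$ be the unramified quadratic extension of $\Q_l$, and let
$\chi:G_{\Q_{l^2}}\to\Z_{l^2}^\times\subset\cO^\times$ be a Lubin--Tate
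character. It is crystalline, with the Hodge--Tate weight of $\eps$ at
one embedding of $\Q_{l^2}$ and weight $0$ at the other. In this
section $K$ is a finite extension of $\Q_{l^2}$ such that
\begin{equation}\label{eq:K}
\chi|_{G_K}\equiv\eps|_{G_K}\equiv1\pmod l.
\end{equation}
In particular $\zeta_l\in K$. Choose a uniformiser $\varpi_K$, and a
character $\psi:G_K\to\cO^\times$ of order $l$ which cuts out
$K(\varpi_K^{1/l})$.

\begin{lem}\label{lem:fontaine}
There is an element $g\in G_K$ with $\psi(g)\ne1$ and with the
following property. If $X$ is a $G_K$-stable $\Z_l$-lattice in a finite
direct sum of representations which become Barsotti--Tate over a tamely
ramified extension of $K$, then $g$ acts trivially on $X/lX$.
\end{lem}
\begin{proof}
Write $e_K$ for the absolute ramification index and put
$u_K=le_K/(l-1)$. A generator of the Galois group of
$K(\varpi_K^{1/l})/K$ multiplies the uniformiser $\varpi_K^{1/l}$ by
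$\zeta_l$, and $\zeta_l-1$ has valuation $u_K$ in this field. So the
extension has its unique ramification break at $u_K$. We may therefore
choose $g$ in the upper numbering ramification group $G_K^{u_K}$ with
$\psi(g)\ne1$.

For some finite tame extension $K'/K$, the module $X/lX$ is the generic
fibre of a finite flat group scheme over $\cO_{K'}$ killed by $l$.
Fontaine's bound says that $G_{K'}^u$ then acts trivially on it for all
$u>u_{K'}-1$. (This is \cite[Th\'eor\`eme A]{Fon}, where the numbering
is shifted by one.) Since $K'/K$ is tame, we have
$G_K^{u_K}=G_{K'}^{e(K'/K)u_K}=G_{K'}^{u_{K'}}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:family}
There is a lift $r:G_K\to\GL_2(\cO[[t]])$ of the trivial representation
over $k$, with determinant $\eps$, such that:
\begin{enumerate}
\item every specialisation of $r$ to $\Qlbar$ is potentially
Barsotti--Tate of type $\psi\oplus\psi^{-1}$, and is not ordinary;
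\item $r(g)\equiv
\left(\begin{smallmatrix}1&ct\\0&1\end{smallmatrix}\right)
\pmod\varpi$ for some $c\in\cO^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\alpha=\chi\psi$ and $\beta=\eps\chi^{-1}\psi^{-1}$. By
\eqref{eq:K} we have $\alpha-\beta\equiv\psi-\psi^{-1}\pmod l$. As $l$
is odd, $\lambda^2$ divides $l$, and $\psi(g)-\psi(g)^{-1}$ is a unit
multiple of $\lambda$. So $(\alpha-\beta)/\lambda$ takes values in
$\cO$, and its value at $g$ is a unit. Set
\[
r=\begin{pmatrix}\alpha&t(\alpha-\beta)/\lambda\\0&\beta\end{pmatrix}
=\begin{pmatrix}1&-t/\lambda\\0&1\end{pmatrix}
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}
\begin{pmatrix}1&t/\lambda\\0&1\end{pmatrix}.
\]
The first expression shows that $r$ is integral and satisfies (2). The
second shows that it is a representation, and that each specialisation
to $\Qlbar$ is isomorphic to $\alpha\oplus\beta$. Now
$\chi\oplus\eps\chi^{-1}$ is Barsotti--Tate. Each of $\alpha$ and
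$\beta$ has a nonzero Hodge--Tate weight, so neither is finitely
ramified. This proves (1).
\end{proof}

\section{Level raising at $l$}\label{sec:raising}
\subsection{}
Solvable extensions with finitely many prescribed completions exist,
linearly disjoint from any given finite extension
\cite[Lemma 4.1.2]{CHT}. So we may fix an admissible $L/F$ such that
$\rhobar|_{G_L}$ is unramified at all finite places, and such that for
each place $v|l$ of $L$ the representation $\rhobar|_{G_{L_v}}$ is
trivial and $L_v$ is an extension of $\Q_{l^2}$ satisfying
\eqref{eq:K}. Then $[L:\Q]$ is even, and $\eta|_{G_L}$ is everywhere
unramified and is trivial at the places above $l$. Throughout this
section we work over $L$. For $v|l$ we write
$\varpi_v,\psi_v,g_v,r_v$ for the objects of Section \ref{sec:local}
with $K=L_v$.

For a finite place $v$, let $I_v\subset\GL_2(\cO_{L_v})$ be the group
of matrices which are upper triangular unipotent modulo $v$. For $v|l$,
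let $v^{m_v}$ be the conductor of $\psi_v$, so that $m_v\ge2$, and put
\[
J_v=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in I_v:
c\equiv0\bmod v^{m_v}\right\},\qquad
\theta_v\begin{pmatrix}a&b\\c&d\end{pmatrix}=\psi_v(a/d).
\]
Let $I$, $J$ and $\theta$ be the products of these over $v|l$. Thus $I$
is a pro-$l$ group, and $\theta$ is a character of $J$ which is trivial
modulo $\varpi$. Put $\delta=[I:J]$.

As is usual, we use \cite[Lemma 4.11]{DDT} and the Chebotarev density
theorem to choose a place $v_0\nmid l$ such that
$\mathbf Nv_0\not\equiv1\pmod l$ and the ratio of the eigenvalues of
$\rhobar(\Frob_{v_0})$ is not $(\mathbf Nv_0)^{\pm1}$. A \emph{level}
will mean an open subgroup $V=\prod_{v\nmid l}V_v$ of
$\prod_{v\nmid l}\GL_2(\cO_{L_v})$ with $V_{v_0}\subset I_{v_0}$.

Let $D/L$ be the quaternion algebra ramified exactly at the infinite
places, and identify $(D\otimes_L\A_L^\infty)^\times$ with
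$\GL_2(\A_L^\infty)$. Let $Z$ be the centre of this group. Let $W$ be a
finitely generated $\cO$-module with a smooth action of $I/(I\cap Z)$.
We write $S(V,W)$ for the space of functions
\[
\phi:D^\times\backslash\GL_2(\A_L^\infty)/V\to W,\qquad
\phi(xzu)=\eta(z)u^{-1}\phi(x)\quad(z\in Z,\ u\in I).
\]
The finite groups $(VIZ\cap x^{-1}D^\times x)/L^\times$ have order
prime to $l$. Indeed, the ratio of the eigenvalues of an element of
order $l$ would be a primitive $l$th root of unity congruent to $1$ at
a place above $v_0$. Hence $S(V,W)$ is an exact functor of $W$.

The Hecke operators $T_v$, for $v\nmid l$ with $V_v$ maximal, act on
these spaces. Let $\fm$ be the maximal ideal attached to
$\rhobar|_{G_L}$ in the polynomial algebra that they generate over
$\cO$, and put
\[
N(V)=S(V,\cO)_\fm,\qquad M(V)=S(V,\Ind_J^I\theta^{-1})_\fm.
\]
These are finite free $\cO$-modules of forms of parallel weight two.
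The forms in $N(V)$ are fixed by $I$, and we regard those in $M(V)$ as
$\cO$-valued functions on which $J$ acts through $\theta$. By the
Jacquet--Langlands correspondence, their systems of eigenvalues come
from cuspidal representations $\pi$ of $\GL_2(\A_L)$ with $\rho_\pi$
lifting $\rhobar|_{G_L}$.

\begin{lem}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item As a Hecke module, $M(V)/\varpi$ contains $N(V)/\varpi$, and is a
successive extension of $\delta$ copies of it.
\item If $\pi$ contributes to $N(V)$ and $v|l$, then either $\pi_v$ is
a twist of the Steinberg representation, or $\rho_\pi$ becomes
Barsotti--Tate over a tame extension of $L_v$.
\item Let $\pi$ have parallel weight two and central character $\eta$,
and let $\rho_\pi$ lift $\rhobar|_{G_L}$. For $v|l$, the character
$\theta_v$ occurs in $\pi_v|_{J_v}$ if and only if
$\rho_\pi|_{G_{L_v}}$ is potentially Barsotti--Tate of type
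$\psi_v\omega\oplus(\psi_v\omega)^{-1}$ for a tame character $\omega$
of $\cO_{L_v}^\times$.
\item $\rhobar|_{G_L}$ has a potentially Barsotti--Tate modular lift.
\end{enumerate}
\end{lem}
\begin{proof}
The reduction of $\Ind_J^I\theta^{-1}$ is the space of $k$-valued
functions on $J\backslash I$. It contains the constants, and all its
Jordan--H\"older factors are trivial because $I$ is pro-$l$. So (1)
follows from exactness. Part (2) holds because an irreducible
representation with a nonzero $I_v$-fixed vector is a subquotient of a
tamely ramified principal series.

For (3), let $\Gamma$ be the group of matrices in $\GL_2(\cO_{L_v})$
which are upper triangular modulo $v^{m_v}$. It is the semidirect
product of $J_v$ and the diagonal torus over the residue field. So
$\theta_v$ occurs in $\pi_v$ if and only if $\Gamma$ acts on some
nonzero vector by $\xi(a/d)$, where $\xi=\psi_v\omega$ with $\omega$
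tame. Extend $\xi$ to $L_v^\times$. By the theory of newvectors
\cite{Cas}, the condition says that $\pi_v\otimes\xi^{-1}$ has
conductor dividing $v^{m_v}$, which is the conductor of its central
character $\xi^{-2}$. A generic representation has the same conductor
as its central character exactly when it is a principal series with an
unramified inducing character. Now apply local-global compatibility.

For (4), base change a modular lift of $\rhobar$ to $L$ and transfer it
to $D^\times$. This gives an eigenform with values in a lattice in an
algebraic representation, which we scale to be nonzero modulo $\varpi$.
A small open subgroup of $I$ acts trivially on the reduction of the
lattice. So some coordinate of the reduced form is a nonzero smooth
$k$-valued eigenform for $\fm$, with central character $\bar\eta$. The
span of its $I$-translates has a nonzero $I$-fixed vector, so
$N(V)\ne0$ for some $V$. Then $M(V)\ne0$ by (1), and (3) applies.
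\end{proof}

\subsection{}
We next recall the standard Taylor--Wiles system. Let $s$ be the number
of places of $L$ above $l$, and put
$R^{\mathrm{loc}}=\widehat\bigotimes_{v|l}R_v^\square$. Let $V_0$ be the
level which is $I_{v_0}$ at $v_0$ and maximal elsewhere, and put
$M_0=M(V_0)$ and $Q_0=\emptyset$.

Given a finite set $Q_n$ of places prime to $lv_0$, let $R_n$ be the
universal ring for deformations of $\rhobar|_{G_L}$ unramified outside
$l$, $v_0$ and $Q_n$. Let
$R_n^\square\cong R_n[[z_1,\dots,z_{4s-1}]]$ be its version with
framings at the places above $l$. The ring $R_n$ is topologically
generated by traces of Frobenius elements. If $V$ is maximal outside
$v_0$ and $Q_n$, then $R_n$ acts on $N(V)$ and $M(V)$, the trace of
$\Frob_v$ acting as $T_v$, and its images are reduced and finite flat
over $\cO$. In particular, Lemma \ref{lem:forms}(1) is then a statement
about $R_n$-modules.

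\begin{prop}\label{prop:TW}
There is an integer $q\ge0$, and for every $n\ge1$ a set $Q_n$ as
above, with the following properties.
\begin{enumerate}
\item $R_n^\square$ is topologically generated over $R^{\mathrm{loc}}$
by $h=q+s-1-[L:\Q]$ elements.
\item $R_n$ is an $\cO[\Delta_n]$-algebra with
$R_n\otimes_{\cO[\Delta_n]}\cO=R_0$, where $\Delta_n$ is a product of
$q$ cyclic $l$-groups, each of order at least $l^n$.
\item For a level $V_n$ maximal outside $v_0$ and $Q_n$, the
$R_n$-module $M(V_n)$ has a direct summand $M_n$ which is free over
$\cO[\Delta_n]$, with $M_n\otimes_{\cO[\Delta_n]}\cO\cong M_0$ as
$R_0$-modules.
\end{enumerate}
\end{prop}
\begin{proof}
The choice of $Q_n$ and part (1) are \cite[Proposition 3.2.5]{Kis09}.
The group $\Delta_n$ is the maximal $l$-quotient of
$\prod_{v\in Q_n}(\cO_L/v)^\times$. For (2) and (3) see
\cite[\S2]{Tay06} and \cite[\S3.4]{Kis09}, or the exposition in
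\cite[\S5]{Gee22}. The level and coefficients at $l$ play no part in
those arguments, once the stabilisers have order prime to $l$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop:steinberg}
For some level $V$, there is a $\pi$ contributing to $N(V)$ such that
$\pi_v$ is a twist of the Steinberg representation for every $v|l$.
\end{prop}
\begin{proof}
Suppose not. For $v|l$, let $\fb_v\subset R^{\mathrm{loc}}$ be the
ideal generated by the matrix entries of $g_v-1$ in the universal lift
at $v$, and put $\fb=\prod_{v|l}\fb_v$. The same recipe defines ideals
of $R_n$, which we denote by the same letters. The two versions
generate the same ideals of $R_n^\square$, because the ideal generated
by the entries of a matrix is invariant under conjugation.

\emph{Step 1: $\fb^\delta M_n\subset\varpi M_n$ for all $n$.} Let $\T$
be the image of $R_n$ in the endomorphisms of $N(V_n)$. For $v|l$, let
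$\fc_v$ be the intersection of the minimal primes of $\T$ belonging to
those $\pi$ for which $\pi_v$ is not a twist of Steinberg. By our
supposition every minimal prime contains some $\fc_v$, so
$\prod_v\fc_v=0$. By Lemma \ref{lem:forms}(2), we may apply Lemma
\ref{lem:fontaine} to the $G_{L_v}$-module $(\T/\fc_v)^2$. This gives
$\fb_v\T\subset l\T+\fc_v$. Multiplying over $v$, we obtain
$\fb\T\subset l\T$. Thus $\fb$ kills $N(V_n)/\varpi$, and by Lemma
\ref{lem:forms}(1), $\fb^\delta$ kills $M(V_n)/\varpi$ and its summand
$M_n/\varpi$.

\emph{Step 2: a modular component.} For $v|l$, let $\Spec B_v$ be the
reduced union of the schemes $\Spec R_v^\tau$, for the finitely many
types $\tau$ in Lemma \ref{lem:forms}(3). Their generic fibres are
regular and disjoint, so each $\Qlbar$-point of $B_v$ lies on just one
component. Put $B=\widehat\bigotimes_{v|l}B_v$. Its irreducible
components are the products of those of the $B_v$
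\cite[Lemma 3.3]{BLGHT}, and have dimension $1+3s+[L:\Q]$.

The ring $\cO[[t]]$ is a domain in which the $\Qlbar$-points are dense.
So by Lemma \ref{lem:family}(1), the lift $r_v$ maps $\Spec\cO[[t]]$
into a non-ordinary component $C_v$ of $\Spec B_v$. Together the $r_v$
define a map $B\to\cO[[t]]$ which factors through the component
$C=\prod_vC_v$. Let
\[
\gamma:B\to k[[t]]
\]
be its reduction modulo $\varpi$. By Lemma \ref{lem:family}(2),
$\gamma(\fb)$ generates the nonzero ideal $(t^s)$.

No $C_v$ is ordinary. So by Lemma \ref{lem:forms}(4), Corollary
\ref{cor:lifts} applies over $L$ with no further extension. It gives a
modular lift $\rho_0$ of $\rhobar|_{G_L}$ which is unramified outside
$l$ and lies on every $C_v$. By Lemma \ref{lem:forms}(3), $\rho_0$
contributes to $M_0$.

\emph{Step 3: patching.} Put
\[
R_\infty=B[[x_1,\dots,x_h]],\qquad
\Lambda=\cO[[y_1,\dots,y_q,z_1,\dots,z_{4s-1}]].
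\]
Both rings have dimension $q+4s$. Let $\fn$ be the maximal ideal of
$\Lambda$. Sending the $1+y_i$ to generators of the cyclic factors of
$\Delta_n$ makes $\Lambda_n=\cO[\Delta_n][[z_1,\dots,z_{4s-1}]]$ a
quotient of $\Lambda$ by an ideal contained in $\fn^n$. Choose the
isomorphisms $R_n^\square\cong R_n[[z_1,\dots,z_{4s-1}]]$ compatibly
with a fixed one for $n=0$.

The module $M_n^\square=M_n\otimes_{R_n}R_n^\square$ is free over
$\Lambda_n$ of rank $\kappa=\operatorname{rank}_\cO M_0\geq1$. Give it
a basis lifting a fixed basis of $M_0$. The ring $R_n^\square$ acts on
it through a power series ring over a reduced $\cO$-flat Hecke algebra.
So by Lemma \ref{lem:forms}(3), the action of $R^{\mathrm{loc}}$
factors through $B$. Proposition \ref{prop:TW}(1) now gives a
continuous homomorphism
\[
f_n:R_\infty\to\Mat_\kappa(\Lambda_n)
\]
with the same image as $R_n^\square$. It has three properties:
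\begin{itemize}
\item[(a)] its image contains the scalar matrices;
\item[(b)] it sends $\fb^\delta$ to matrices divisible by $\varpi$, by
Step 1;
\item[(c)] modulo the $y_i$ and $z_j$, it induces an action of $B$ on
$M_0$ which is independent of $n$, namely the one coming from
$R^{\mathrm{loc}}\to R_0^\square\to R_0$.
\end{itemize}
For each $i$ there are only finitely many continuous $\cO$-algebra maps
from $R_\infty$ to the finite ring $\Mat_\kappa(\Lambda/\fn^i)$. A
diagonal argument therefore gives a subsequence of the $f_n$ converging
to a continuous homomorphism $f:R_\infty\to\Mat_\kappa(\Lambda)$.
Properties (a)--(c) pass to the limit; for (a), note that the image of
$f$ is compact, hence closed.

\emph{Step 4: the contradiction.} By (a), the ring $T=f(R_\infty)$ is a
finite torsion-free $\Lambda$-algebra. Its minimal primes therefore
meet $\Lambda$ trivially, and all its irreducible components have
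dimension $\dim\Lambda=\dim R_\infty$. So $\Spec T$ is a union of
irreducible components of $\Spec R_\infty$, each of which is the
preimage of a component of $\Spec B$.

By (c), the action of $B$ on $M_0$ extends to $T$. Hence some point of
$\Spec T$ lies over the point of $\Spec B$ defined by $\rho_0$. The
only component through the latter point is $C$, so $\Spec T$ contains
the whole preimage of $C$. It follows that $\gamma$, extended to
$R_\infty$ by $x_i\mapsto0$, factors through $T/\varpi T$.

Now let $b\in\fb$. By (b), the characteristic polynomial of the matrix
$f(b)^\delta$ is congruent to $Y^\kappa$ modulo $\varpi\Lambda[Y]$. The
Cayley--Hamilton theorem gives $f(b)^{\delta\kappa}\in\varpi T$, and so
$\gamma(b)=0$. This contradicts Step 2.
\end{proof}

It remains to exchange the Steinberg form for a potentially
Barsotti--Tate one, by a familiar congruence from Hida theory. Note
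that the next theorem needs no local hypothesis on $\rhobar$.

\begin{thm}\label{thm:overL}
The representation $\rhobar|_{G_L}$ has a modular lift which is
ordinary and potentially Barsotti--Tate.
\end{thm}
\begin{proof}
Take $V$ and $\pi$ as in Proposition \ref{prop:steinberg}. For $v|l$,
the operator
\[
U_v=\sum_{a\in\cO_{L_v}/\varpi_v}
\begin{pmatrix}\varpi_v&a\\0&1\end{pmatrix}
\]
acts on $N(V)$ and on $M(V)$, compatibly with the inclusion
$N(V)/\varpi\subset M(V)/\varpi$. These operators commute with each
other and with the Hecke operators away from $l$. As $\pi_v$ is a twist
of Steinberg with trivial central character, $U_v$ acts on the line
$\pi_v^{I_v}$ by $\pm1$. So $\prod_vU_v$ is not nilpotent on
$N(V)/\varpi$, nor therefore on $M(V)/\varpi$. Thus some eigenform in
$M(V)\otimes_\cO\Qlbar$ has a unit $U_v$-eigenvalue for every $v|l$.

Let $\pi'$ be the corresponding automorphic representation. By Lemma
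\ref{lem:forms}(3), $\rho_{\pi'}$ is potentially Barsotti--Tate, and
$\pi'_v$ is the normalised induction of a pair of characters
$(\mu,\mu^{-1})$. The eigenvalue of $U_v$ is one of
$(\mathbf Nv)^{1/2}\mu(\varpi_v)^{\pm1}$. Since it is a unit,
local-global compatibility shows that the $l$-divisible group attached
to $\rho_{\pi'}$ over a finite extension of $L_v$ has slopes $0$ and
$1$. Its \'etale quotient shows that $\rho_{\pi'}$ is ordinary at $v$.
\end{proof}

\section{The descent to $F$}\label{sec:descent}
\subsection{}
Local reducibility is used only to provide an ordinary component at
each place of $F$ above $l$. The lemma which does this is known (see
\cite[\S6.1]{BLGG1}), and we include a proof.

\begin{lem}\label{lem:locallift}
If $v|l$ and $\rhobar|_{G_{F_v}}$ is reducible, then
$\rhobar|_{G_{F_v}}$ has an ordinary potentially Barsotti--Tate lift of
determinant $\eta\eps$.
\end{lem}
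\begin{proof}
Put $K=F_v$. Up to twist, $\rhobar|_{G_K}$ is an extension of $1$ by a
character $\bar\eps\bar\mu$, with class
$c\in H^1(K,k(\bar\eps\bar\mu))$. We claim that $\bar\mu$ has a
finitely ramified lift $\mu\ne1$ such that $c$ lifts to
$H^1(K,\cO(\eps\mu))$. By Tate duality, $c$ lifts if and only if it is
orthogonal to the image of the connecting map
\[
H^0(K,(E/\cO)(\mu^{-1}))\to H^1(K,k(\bar\mu^{-1})).
\]
If $\bar\mu\ne1$ the source vanishes, and we take the Teichm\"uller
lift.

Suppose that $\bar\mu=1$. If
$\mu\equiv1+\lambda a\pmod{\lambda\varpi}$ with
$0\ne a\in\Hom(G_K,k)$, then the image is the line $ka$. Choose
$a_0,a_1\in\Hom(G_K,\F_l)$ with $a_0$ unramified, $a_0(\Frob)=1$, and
$a_1$ ramified. If $c$ is orthogonal to $a_0$, take
$\mu=\zeta_l^{a_0}$. Otherwise $c$ is orthogonal to $a_1+\bar xa_0$ for
some $x\in\cO$. We then take for $\mu$ the product of $\zeta_l^{a_1}$
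and the unramified character sending $\Frob$ to $1+\lambda x$. This
proves the claim.

Since $\mu\ne1$, the Euler characteristic formula gives
$\dim_EH^1(K,E(\eps\mu))=[K:\Q_l]$. This is also the dimension of
$H^1_f(K,E(\eps\mu))$ \cite[Corollary 3.8.4]{BK}. So the lifted
extension is crystalline over any finite extension of $K$ over which
$\mu$ is unramified. Finally, as $l$ is odd, a twist of it by a
finitely ramified character lifts $\rhobar|_{G_K}$ and has determinant
$\eta\eps$.
\end{proof}

We can now prove Theorem \ref{thm:intro}.

\begin{thm}
Let $l$ be odd, let $F$ be totally real, and let
$\rhobar:G_F\to\GL_2(\Flbar)$ be modular and satisfy \textup{(TW)}. If
$\rhobar|_{G_{F_v}}$ is reducible for every $v|l$, then $\rhobar$ has a
modular lift which is ordinary and potentially Barsotti--Tate at every
$v|l$.
\end{thm}
\begin{proof}
For each $v|l$, let $C_v$ be a component containing the lift given by
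Lemma \ref{lem:locallift}. It is ordinary. Theorem \ref{thm:overL}
verifies the hypothesis of Corollary \ref{cor:lifts}, which gives a
modular lift of $\rhobar$ lying on every $C_v$.
\end{proof}

\begin{thebibliography}{BLGHT}

\bibitem[BLGG1]{BLGG1} T.~Barnet-Lamb, T.~Gee and D.~Geraghty,
\emph{Congruences between Hilbert modular forms: constructing ordinary
lifts}, Duke Math. J. \textbf{161} (2012); arXiv:1006.0466.

\bibitem[BLGG2]{BLGG2} T.~Barnet-Lamb, T.~Gee and D.~Geraghty,
\emph{Congruences between Hilbert modular forms: constructing ordinary
lifts, II}, arXiv:1205.4491, version of May 2012.

\bibitem[BLGG3]{BLGG3} T.~Barnet-Lamb, T.~Gee and D.~Geraghty,
\emph{Serre weights for rank two unitary groups}, Math. Ann.
\textbf{356} (2013).

\bibitem[BLGGT]{BLGGT} T.~Barnet-Lamb, T.~Gee, D.~Geraghty and
R.~Taylor, \emph{Potential automorphy and change of weight}, Ann. of
Math. \textbf{179} (2014).

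\bibitem[BLGHT]{BLGHT} T.~Barnet-Lamb, D.~Geraghty, M.~Harris and
R.~Taylor, \emph{A family of Calabi--Yau varieties and potential
automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa
numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser,
1990.

\bibitem[Bre]{Bre} C.~Breuil, \emph{Groupes $p$-divisibles, groupes
finis et modules filtr\'es}, Ann. of Math. \textbf{152} (2000).

\bibitem[Cas]{Cas} W.~Casselman, \emph{On some results of Atkin and
Lehner}, Math. Ann. \textbf{201} (1973).

\bibitem[CHT]{CHT} L.~Clozel, M.~Harris and R.~Taylor, \emph{Automorphy
for some $l$-adic lifts of automorphic mod $l$ Galois representations},
Publ. Math. IH\'ES \textbf{108} (2008).

\bibitem[DDT]{DDT} H.~Darmon, F.~Diamond and R.~Taylor, \emph{Fermat's
last theorem}, Elliptic curves, modular forms \& Fermat's last theorem,
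International Press, 1997.

\bibitem[EGPZ]{EGPZ} M.~Emerton, T.~Gee, L.~Pan and X.~Zhu,
\emph{Prescribed lifts of 2-dimensional representations},
arXiv:2606.25485.

\bibitem[Fon]{Fon} J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e
ab\'elienne sur $\Z$}, Invent. Math. \textbf{81} (1985).

\bibitem[Gee06]{Gee06} T.~Gee, \emph{A modularity lifting theorem for
weight two Hilbert modular forms}, Math. Res. Lett. \textbf{13} (2006);
erratum, \textbf{16} (2009); arXiv:math/0601515.

\bibitem[Gee11]{Gee11} T.~Gee, \emph{Automorphic lifts of prescribed
types}, Math. Ann. \textbf{350} (2011); arXiv:0810.1877.

\bibitem[Gee22]{Gee22} T.~Gee, \emph{Modularity lifting theorems},
Essential Number Theory \textbf{1} (2022).

\bibitem[KT]{KT} C.~Khare and J.~Thorne, \emph{Automorphy of some
residually $S_5$ Galois representations}, Math. Z. \textbf{286} (2017).

\bibitem[Kis08]{Kis08} M.~Kisin, \emph{Potentially semi-stable
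deformation rings}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[Kis09a]{Kis09} M.~Kisin, \emph{Moduli of finite flat group
schemes, and modularity}, Ann. of Math. \textbf{170} (2009).

\bibitem[Kis09b]{KisFM} M.~Kisin, \emph{The Fontaine--Mazur conjecture
for $\GL_2$}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[NT]{NT} J.~Newton and J.~Thorne, \emph{Symmetric power
functoriality for holomorphic modular forms}, Publ. Math. IH\'ES
\textbf{134} (2021).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Sur les repr\'esentations
modulaires de degr\'e $2$ de $\mathrm{Gal}(\overline{\Q}/\Q)$}, Duke
Math. J. \textbf{54} (1987).

\bibitem[Tay06]{Tay06} R.~Taylor, \emph{On the meromorphic continuation
of degree two $L$-functions}, Doc. Math., Extra Volume (2006).

\bibitem[Tay08]{Tay08} R.~Taylor, \emph{Automorphy for some $l$-adic
lifts of automorphic mod $l$ Galois representations. II}, Publ. Math.
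IH\'ES \textbf{108} (2008).

\bibitem[Tho]{Tho} J.~Thorne, \emph{On the automorphy of $l$-adic
Galois representations with small residual image}, J. Inst. Math.
Jussieu \textbf{11} (2012).

\end{thebibliography}
\end{document}
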